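\documentclass[10pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{si}[thm]{Situation}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\mO}{\mathscr{O}}
\newcommand{\mL}{\mathscr{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\sig}{\sigma}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rk}{rk}

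\begin{document}
\title{Smoothing secant planes via Hensel's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the smoothing theorem of Cotterill, He and Zhang for inclusions of limit linear series on a chain of elliptic curves. We write down the lift of an inclusion with undetermined coefficients, and the conditions on these form a square system that is triangular on the special fiber. No dimension estimate is needed. The argument also smooths every good inclusion of arbitrary word type, and it expresses Macdonald's secant plane numbers as counts of rectangular tableaux when $\rho=\mu=0$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the Brill--Noether theorem, a general curve of genus $g$ carries finitely many linear series $g^s_m$ when $\rho=g-(s+1)(g-m+s)$ is zero. One may then ask for the secant planes of the corresponding curves in $\PP^s$. A $(d-r-1)$-plane meeting the curve along a divisor $D$ of degree $d$ amounts to an \emph{inclusion} of linear series
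\begin{equation}\label{eq:inclusion}
g^{s-d+r}_{m-d}+D\hookrightarrow g^s_m,
\end{equation}
and finitely many of these are expected when $\mu=d-r(s+1-d+r)$ is zero.

\medskip
Their virtual number is given by a formula of Macdonald \cite[VIII.4]{ACGH}. Farkas \cite{F} and Cotterill \cite{Co} studied inclusions by means of the limit linear series of Eisenbud and Harris \cite{EH}. Recently Cela and Lian \cite{CL} used stable maps to determine when a general curve admits at least one unobstructed, base point free inclusion. To \emph{count} inclusions by degeneration, one needs to know that every limit inclusion on a given nodal curve lifts, and lifts once. This is what the smoothing theorem of Cotterill, He and Zhang \cite[Theorem 4.12]{CHZ} provides. They consider a family of curves degenerating to a general elliptic chain, with $\rho=\mu=0$. They prove that \emph{the moduli scheme of inclusions with base points away from the nodes is flat, universally open and reduced at each limit inclusion whose ambient series has the periodic word type $12\cdots(s+1)\,12\cdots(s+1)\cdots$, so that each such inclusion has a unique lift.}

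\medskip
To our knowledge, theirs is the only proof in the literature. It rests on a lower bound for the dimension of the moduli scheme. To obtain the bound, they extend the linked determinantal loci of Murray and Osserman \cite{MO} to chains of flags, and build a second moduli space to which this theory applies. They conclude using Osserman's theory of relative dimension \cite{O3}, a comparison of scheme structures, and the reducedness of Richardson varieties.

\medskip
Our purpose is to prove the same theorem without these tools, by constructing the lift. The ambient series lifts together with a basis $f_1,\dots,f_{s+1}$ that is adapted to all components of the chain at once. We look for a basis $h_1,\dots,h_k$ of the included series, where $k=s+1-d+r$, in which each $h_\al$ is a combination of $d-r+1$ consecutive $f_l$. Each $h_\al$ must vanish at $d$ points. If the valuations of its coefficients are chosen correctly, then on the special fiber $d-r$ of these conditions each determine one coefficient, and the other $r$ each determine one point. Altogether there are $kd$ equations in $kd$ unknowns with a triangular Jacobian matrix, and Hensel's lemma applies. The ambient series is lifted by Hensel's lemma as well, so even the Eisenbud--Harris smoothing theorem is not used. The proof works in any characteristic. It also applies to every word type, provided that no component carries more than one base point.

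\medskip
We use the definitions of \cite{CHZ}, but none of its results. The idea of controlling base points by the \emph{shifts} they force is due to its authors. Section~\ref{sec:shifts} and the proof of Theorem~\ref{thm:count} follow their strategy, with one inequality in place of their case analysis. The sections $f_l$ are analogues of the distinguished divisors on a chain of loops used by Jensen and Payne \cite{JP}. Lifting through a transverse intersection in the Jacobian goes back, in that setting, to Cartwright, Jensen and Payne \cite{CJP}. Choosing valuations so that a system of equations degenerates to binomials is a familiar device from patchworking and polyhedral homotopies \cite{HS}. Finally, Lemma~\ref{lem:firstorder} is a first-order form of Osserman's comparison of scheme structures over the refined locus \cite[\S4.2]{O2}; we prove it directly.

\subsection{Roadmap}
Section~\ref{sec:basic} recalls the moduli scheme of inclusions and describes the ambient limit series. In Section~\ref{sec:shifts} we attach to each inclusion a tableau and a triangular system of equations. Section~\ref{sec:smoothing} contains the smoothing theorem, Theorem~\ref{thm:main}, and its proof. In Section~\ref{sec:count} we deduce the enumerative consequences and compare them with Macdonald's formula.

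\section{Basic definitions}\label{sec:basic}

We write $[n]=\{1,\dots,n\}$. Let $n=s+1$ and $k=s+1-d+r$ be the dimensions of the two vector spaces in \eqref{eq:inclusion}. In the notation of \cite[\S4]{CHZ}, we have $(r_1,r_2,d_1,d_2)=(n-1,k-1,m,m-d)$. As there, we assume that $n>k\geq 2$, that $r\geq 1$, and that $\rho=\mu=0$. Thus for some $u\geq1$,
\begin{equation}\label{eq:numerics}
g=nu,\qquad m=g-u+n-1,\qquad d=kr,\qquad n-k=d-r=(k-1)r.
\end{equation}

\begin{si}\label{si:family}
Let $R$ be a discrete valuation ring with uniformizer $t$, fraction field $K$ and algebraically closed residue field $\kappa$. Let $\pi\colon X\to B=\Spec R$ be a flat projective family of curves with regular total space and smooth generic fiber $X_\eta$. The special fiber $X_0$ is a chain of elliptic curves $E_1,\dots,E_g$, with nodes $p_j=E_j\cap E_{j+1}$. We also choose auxiliary points $p_0\in E_1$ and $p_g\in E_g$, and put $E_j^\circ=E_j\setminus\{p_{j-1},p_j\}$. The chain is general in the sense that, on each $E_j$,
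\begin{equation}\label{eq:general}
c\,(p_{j-1}-p_j)\not\sim 0\qquad\text{for }0<|c|\leq m.
\end{equation}
This holds in particular if the differences are nontorsion, as in \cite{CHZ}.
\end{si}

\subsection{The moduli scheme of inclusions}
Let $S$ be a $B$-scheme and let $\mL$ be a line bundle on $X_S$ of multidegree $(0,\dots,0,m)$. (Any other reference multidegree gives the same moduli problem after twisting.) For each multidegree $\omega$ of total degree $m$, twisting by components of $X_0$ produces a line bundle $\mL_\omega$ of multidegree $\omega$. In particular
\[
\mL_j:=\mL(\Theta_j),\qquad \Theta_j:=m\sum_{i>j}(i-j)E_i,
\]
has degree $m$ on $E_j$ and degree $0$ on the other components. There is a natural map $\mL_\omega\to\mL_j$, given by the smallest effective divisor supported on $X_0$ that changes the one multidegree into the other. On the generic fiber all of these bundles are identified, and the maps are powers of $t$. A \emph{subbundle} of $\pi_*\mL_j$ is a locally free subsheaf that still injects into the pushforward after every base change.

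\begin{defn}[{\cite[\S4.3.1]{CHZ}}]\label{defn:G}
The $S$-points of the moduli scheme of inclusions $\cG$ are the tuples $(\mL,D,(W_j\subset V_j)_{j\in[g]})$, in which $D\subset X_S$ is finite and flat of degree $d$ over $S$, and $W_j\subset V_j$ are subbundles of $\pi_*\mL_j$ of ranks $k$ and $n$, subject to two closed conditions.
\begin{enumerate}
\item[(G1)] Both for $(U_j,N)=(V_j,n)$ and for $(U_j,N)=(W_j,k)$, and for every $\omega$, the $N$th vanishing locus of $\pi_*\mL_\omega\to\bigoplus_j\pi_*\mL_j/U_j$ is all of $S$.
\item[(G2)] The sections in each $W_j$ vanish on $D$.
\end{enumerate}
The open subscheme on which $D$ avoids the nodes is $\cG^\circ$, and its special fiber is $\cG^\circ_0$.
\end{defn}

The scheme $\cG$ is of finite type over $B$: it is closed in a product of Grassmann bundles over the product of a Hilbert scheme with Osserman's scheme of limit linear series \cite{O1}. The vanishing loci in (G1) are those of \cite[Appendix B]{O2}. Locally on $S$ there is a map $F^0\to F^1$ of free modules of finite rank whose kernel, after any base change, is the kernel of the map in (G1). The condition is that its minors of size $\rk F^0-N+1$ vanish.

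On $X_0$, a section of $\mL_j$ is determined by its restriction to $E_j$. We may thus regard $U_j$ as a linear series on $E_j$, the \emph{aspect}, with line bundle $L_j=\mL_j|_{E_j}$. For $S=\Spec\kappa$, condition (G1) is equivalent to the Eisenbud--Harris condition \cite[Theorem 5.9]{O1}: at each node $p_j$, the $\al$th largest vanishing order of $U_j$ and the $\al$th smallest vanishing order of $U_{j+1}$ add up to at least $m$. The series is \emph{refined} if all of these sums equal $m$.

\begin{defn}
An \emph{inclusion on $X_0$} is a $\kappa$-point of $\cG_0^\circ$. Its \emph{ambient series} is $(V_j)$ and its \emph{included series} is $(W_j)$. It is \emph{good} if $D$ has degree at most $1$ on each $E_j$.
\end{defn}

\subsection{The ambient series}
A \emph{word} is a sequence $\bw=w_1\cdots w_g$ of letters from $[n]$, each occurring $u$ times, such that in every initial segment $l$ occurs at least as often as $l+1$. The \emph{periodic} word is $(12\cdots n)^u$. Given a word, put
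\[
a_{j,l}=l-1+\#\{i\leq j: w_i\neq l\}\qquad(0\leq j\leq g,\ l\in[n]).
\]
Then $0\leq a_{j,1}<\dots<a_{j,n}\leq m$, and at the two ends $a_{0,l}=l-1$ and $m-a_{g,l}=n-l$. The ambient series has \emph{word type} $\bw$ if, at each node $p_j$, the vanishing orders of $V_j$ are the $m-a_{j,l}$ and those of $V_{j+1}$ are the $a_{j,l}$. We then also say that the inclusion has type $\bw$. The following description is standard.

\begin{lem}\label{lem:aspects}
There is exactly one limit series of word type $\bw$. Its aspect $V_j$ has a basis $\sig_{j,1},\dots,\sig_{j,n}$ with
\begin{equation}\label{eq:sigma}
\dv\sig_{j,l}=a_{j-1,l}\,p_{j-1}+(m-a_{j,l})\,p_j+z_{j,l},
\end{equation}
where the last term is omitted for $l=w_j$, and the $z_{j,l}$ with $l\neq w_j$ are distinct points of $E_j^\circ$.
\end{lem}

\begin{proof}
Since $w_1=1$, the orders of $V_1$ at $p_1$ are $m,m-2,\dots,m-n$. So $V_1$ is the series $|np_1|+(m-n)p_1$, and by \eqref{eq:general} its orders at $p_0$ are the $a_{0,l}$. Symmetrically, the orders of $V_g$ at $p_g$ are the $m-a_{g,l}$.

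For each $j$, the subspaces $V_j(-a_{j-1,l}\,p_{j-1})$ and $V_j(-(m-a_{j,l})p_j)$ therefore have dimensions $n-l+1$ and $l$, and so share a nonzero section $\sig_{j,l}$. The two orders add up to $m$ if $l=w_j$ and to $m-1$ otherwise. This gives \eqref{eq:sigma}, with
\[
z_{j,l}\sim p_j+c_l\,(p_{j-1}-p_j),\qquad c_l=a_{j-1,w_j}-a_{j-1,l}=a_{j,w_j}-a_{j,l}+1\qquad(l\neq w_j).
\]
The $c_l$ are distinct and differ from $0$ and $1$. By \eqref{eq:general}, the $z_{j,l}$ are distinct and differ from $p_j$ and $p_{j-1}$. The $\sig_{j,l}$ have distinct orders at $p_{j-1}$, so they form a basis. Conversely, these formulas define aspects with the required orders.
\end{proof}

\section{Shifts and tableaux}\label{sec:shifts}

Consider an inclusion on $X_0$ of type $\bw$, and choose $p_0$ and $p_g$ outside $D$. Let $D_j$ be the part of $D$ on $E_j$, and let $e_j=\deg D_j$.

\subsection{Shifts}
The vanishing orders of $W_j$ at $p_{j-1}$ and $p_j$ have the form $a_{j-1,I_{j,\al}}$ and $m-a_{j,J_{j,\al}}$, for indices $I_{j,1}<\dots<I_{j,k}$ and $J_{j,1}<\dots<J_{j,k}$ in $[n]$. The \emph{shift} along $E_j$ is
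\[
\delta_j=\sum_{\al=1}^k(J_{j,\al}-I_{j,\al}).
\]
The subspaces $W_j\cap\langle\sig_{j,l}:l\geq I_{j,\al}\rangle$ and $W_j\cap\langle\sig_{j,l}:l\leq J_{j,\al}\rangle$ have dimensions $k-\al+1$ and $\al$. So there is a section
\begin{equation}\label{eq:tau}
0\neq\tau_{j,\al}\in W_j\cap\langle\sig_{j,l}: I_{j,\al}\leq l\leq J_{j,\al}\rangle .
\end{equation}
In particular $I_{j,\al}\leq J_{j,\al}$. The Eisenbud--Harris condition reads $J_{j,\al}\leq I_{j+1,\al}$. Hence
\begin{equation}\label{eq:chain}
\al\leq I_{1,\al}\leq J_{1,\al}\leq I_{2,\al}\leq\dots\leq J_{g,\al}\leq n-k+\al .
\end{equation}
Summing over $\al$ and using \eqref{eq:numerics}, we obtain
\begin{equation}\label{eq:budget}
\sum_j\delta_j\leq k(n-k)=(k-1)\sum_je_j .
\end{equation}

\begin{lem}\label{lem:shift}
\textup{(a)} If $e_j=1$ and $I_{j,\al}=J_{j,\al}=l$, then $l\neq w_j$ and $D_j=z_{j,l}$. This happens for at most one $\al$, so $\delta_j\geq k-1$ whenever $e_j=1$.

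\textup{(b)} If $\bw$ is periodic and $e_j\geq2$, then $\delta_j>(k-1)e_j$.
\end{lem}

\begin{proof}
In (a), the section $\sig_{j,l}$ lies in $W_j$ by \eqref{eq:tau}, so it vanishes on $D_j$. Now apply Lemma~\ref{lem:aspects}.

For (b), write $e=e_j$ and $w=w_j$, and let $\one$ denote an indicator. Periodicity gives
\begin{equation}\label{eq:periodic}
a_{j-1,l}=c+l-\one_{l<w},\qquad a_{j,l}=c+l+\one_{l>w},
\end{equation}
with $c$ independent of $l$. Fix $\al$, and write $I=I_{j,\al}$ and $J=J_{j,\al}$. Counting the zeros of $\tau_{j,\al}$ shows that $e\leq a_{j,J}-a_{j-1,I}$. Let $\chi_\al$ be $1$ if equality holds and $0$ otherwise. Equality forces
\[
L_j\cong\mO\big(a_{j-1,I}\,p_{j-1}+(m-e-a_{j-1,I})\,p_j+D_j\big),
\]
so $\sum_\al\chi_\al\leq1$ by \eqref{eq:general}. Moreover
\[
e-\chi_\al\leq a_{j,J}-a_{j-1,I}-1\leq J-I+\one_{I<w<J}.
\]
Thus $J-I\geq e-\chi_\al$, unless $I<w<J$ and $J-I=e-\chi_\al-1$. In the latter case $w-e+2\leq I\leq w-1$, which is possible for at most $e-2$ values of $\al$. Therefore $\delta_j\geq ke-1-(e-2)>(k-1)e$.
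\end{proof}

Comparing Lemma~\ref{lem:shift} with \eqref{eq:budget} gives the following.

\begin{cor}\label{cor:good}
Every inclusion on $X_0$ of periodic type is good.\qed
\end{cor}

\subsection{The equations of a good inclusion}

\begin{defn}\label{defn:tableau}
A \emph{tableau} $T$ is an array of distinct elements of $[g]$, with $k$ rows and $r$ columns, that increases along rows and columns. The entry $j$ in row $\al$ and column $\be$ has \emph{label}
\[
\ell(j)=\al-\be+\#\{\text{entries}\leq j\}.
\]
The tableau is \emph{$\bw$-admissible} if $\ell(j)\neq w_j$ for every entry $j$.
\end{defn}

For $0\leq j\leq g$ and $\al\in[k]$, put
\begin{equation}\label{eq:index}
i_{j,\al}=\al+\#\{\text{entries}\leq j\text{ outside row }\al\}.
\end{equation}
For an array with increasing rows, the columns increase exactly when, for all $j$ and $\al$, row $\al$ has at least as many entries $\leq j$ as row $\al+1$. Equivalently,
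\begin{equation}\label{eq:increasing}
i_{j,1}<\dots<i_{j,k}\qquad\text{for all }j.
\end{equation}
If $j$ is an entry in row $\gamma$, then $i_{j-1,\gamma}=i_{j,\gamma}=\ell(j)$.

Given an admissible $T$, we introduce an unknown point $q_j\in E_j^\circ$ for each entry $j$, and an unknown unit $y_{j,\al}$ for each entry $j$ and each row $\al$ not containing it. There are $kd$ unknowns in all. For $j\in[g]$ and $\al\in[k]$, writing $i=i_{j-1,\al}$, set
\begin{equation}\label{eq:binomial}
\tau^y_{j,\al}=
\begin{cases}
\sig_{j,i}+y_{j,\al}\,\sig_{j,i+1}&\text{if $j$ is an entry outside row $\al$,}\\
\sig_{j,i}&\text{otherwise.}
\end{cases}
\end{equation}
The whole proof turns on the system of $kd$ equations
\begin{equation}\label{eq:system}
\tau^y_{j,\al}(q_j)=0\qquad(j\text{ an entry of }T,\ \al\in[k]).
\end{equation}

\begin{lem}\label{lem:system}
The system \eqref{eq:system} has exactly one solution, and its Jacobian matrix there is invertible.
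\end{lem}

\begin{proof}
The system splits into one block for each entry $j$. Suppose that $j$ lies in row $\gamma$. The equation with $\al=\gamma$ is $\sig_{j,\ell(j)}(q_j)=0$. Since $\ell(j)\neq w_j$, it has the single, simple root $q_j=z_{j,\ell(j)}$. For $\al\neq\gamma$, the indices $i=i_{j-1,\al}$ and $i+1=i_{j,\al}$ both differ from $\ell(j)$, by \eqref{eq:increasing}. So neither $\sig_{j,i}$ nor $\sig_{j,i+1}$ vanishes at $q_j$, and the equation determines $y_{j,\al}\in\kappa^*$. The Jacobian matrix of the block is triangular with nonzero diagonal.
\end{proof}

\begin{prop}\label{prop:classification}
For every good inclusion of type $\bw$ there is a unique $\bw$-admissible tableau $T$ such that
\begin{equation}\label{eq:xT}
D=\sum_{j\in T}q_j\qquad\text{and}\qquad W_j=\langle\tau^y_{j,1},\dots,\tau^y_{j,k}\rangle\quad(j\in[g]),
\end{equation}
where $(q,y)$ is the solution of \eqref{eq:system}. The included series is refined, and has vanishing orders $0,\dots,k-1$ at $p_0$ and $p_g$.
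\end{prop}

\begin{proof}
By Lemma~\ref{lem:shift}(a) we have $\delta_j\geq(k-1)e_j$ for all $j$. So these inequalities and \eqref{eq:budget} are all equalities. In \eqref{eq:chain} we must then have $I_{1,\al}=\al$, $J_{j,\al}=I_{j+1,\al}$ and $J_{g,\al}=n-k+\al$, which proves the last assertion.

Now follow the $k$ indices along the chain. On a component without a base point, none of them moves. On a component with a base point, exactly one stays fixed and the others advance by $1$. Each index advances $n-k=d-r$ times, so it stays fixed at exactly $r$ base points. In row $\al$ of $T$, list in increasing order the $j$ for which $e_j=1$ and the $\al$th index stays fixed. Then $I_{j,\al}=i_{j-1,\al}$ and $J_{j,\al}=i_{j,\al}$. So \eqref{eq:increasing} holds, and $T$ is a tableau.

By Lemma~\ref{lem:shift}(a), $T$ is admissible and $D_j=z_{j,\ell(j)}=q_j$ for each entry $j$. The section $\tau_{j,\al}$ of \eqref{eq:tau} involves at most the two basis vectors appearing in \eqref{eq:binomial}, and it vanishes on $D_j$. It is therefore proportional to $\tau^y_{j,\al}$. These $k$ sections have distinct orders at $p_{j-1}$, so they span $W_j$. Finally, $T$ is unique because the vanishing orders of the spaces \eqref{eq:xT} determine the numbers \eqref{eq:index}.
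\end{proof}

The smallest and largest entries of a tableau have labels $1=w_1$ and $n=w_g$. So a good inclusion has no base point on $E_1\cup E_g$, and one choice of $p_0,p_g$ serves for all good inclusions.

\section{A smoothing theorem}\label{sec:smoothing}

The periodic case of the following statement is the smoothing theorem of \cite{CHZ}.

\begin{thm}\label{thm:main}
In Situation~\ref{si:family}, let $x\in\cG_0^\circ$ be an inclusion on $X_0$ of type $\bw$. Assume that $\bw$ is periodic, or that $x$ is good. Then $\widehat R\to\widehat{\mO}_{\cG,x}$ is an isomorphism, so $\cG^\circ\to B$ is \'etale at $x$. In particular $\cG^\circ$ is flat and universally open over $B$ at $x$, both $\cG^\circ$ and $\cG_0^\circ$ are reduced at $x$, and $x$ is the limit of a unique inclusion of linear series on $X_\eta$.
\end{thm}

As usual, the lift is defined over $K$ if $R$ is henselian, and after an \'etale extension of $R$ in general. We will construct an $\widehat R$-point of $\cG$ through $x$, and then check that $x$ has no first-order deformations on $X_0$. Base change to $\widehat R$ preserves Situation~\ref{si:family}, so \emph{we assume from now on that $R$ is complete}. Let $X_j^\circ=X_\eta\cup E_j^\circ$, an open subscheme of $X$ that is smooth over $B$.

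We use two standard facts. The first is Hensel's lemma: if a morphism of smooth $B$-schemes is \'etale on the special fibers at a $\kappa$-point $z$, then each section of the target through the image of $z$ lifts to a section through $z$. The second is that $\Pic^0(X/B)$, which parameterizes line bundles of multidegree zero, is a smooth $B$-scheme with special fiber $\prod_j\Pic^0(E_j)$ \cite[\S\S9.2, 9.4]{BLR}.

\subsection{Lifting the ambient series}
For $j\in[g]$ and $l\in[n]$, put $v_{j,l}=\sum_{i=j}^{g-1}a_{i,l}$.

\begin{prop}\label{prop:ambient}
There are a line bundle $\mL$ on $X$ of multidegree $(0,\dots,0,m)$ and sections $f_1,\dots,f_n$ of $\mL$ such that, for all $j$ and $l$,
\[
f_{j,l}:=t^{-v_{j,l}}f_l
\]
is a regular section of $\mL_j$ whose restriction to $E_j$ has divisor \eqref{eq:sigma}. No zero of $f_l$ on $X_\eta$ specializes to a node.
\end{prop}

\begin{proof}
Choose sections $P$ and $Q$ of $\pi$ through $p_0$ and $p_g$. Let $Y$ be the smooth $B$-scheme of tuples of points $Z_{j,l}\in X_j^\circ$, indexed by the pairs $(j,l)$ with $l\neq w_j$. To such a tuple attach the divisors
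\[
\Delta_l=(l-1)P+(n-l)Q+\sum_{j:\,w_j\neq l}Z_{j,l}+\sum_jv_{j,l}E_j\qquad(l\in[n]).
\]
The coefficient of $E_i$ in $\Delta_l-v_{j,l}X_0+\Theta_j$ is $\sum_{c=i}^{j-1}a_{c,l}$ for $i\leq j$, and $\sum_{c=j}^{i-1}(m-a_{c,l})$ for $i\geq j$. So this divisor is effective, does not contain $E_j$, and cuts out on $E_j$ the divisor
\begin{equation}\label{eq:cut}
a_{j-1,l}\,p_{j-1}+(m-a_{j,l})\,p_j+Z_{j,l}|_{E_j}
\end{equation}
of degree $m$, the last term being omitted for $l=w_j$. As $X_0=\dv t$ is principal, it follows that every $\Delta_l$ has multidegree $(0,\dots,0,m)$. We obtain a morphism
\[
\Phi\colon Y\longrightarrow\Pic^0(X/B)^{n-1},\qquad (Z_{j,l})\longmapsto(\Delta_l-\Delta_n)_{l<n}.
\]

On the special fiber, \eqref{eq:cut} shows that $\Phi$ is a product of maps $(E_j^\circ)^{n-1}\to\Pic^0(E_j)^{n-1}$. After an automorphism of the $j$th target, we may use the differences $\Delta_l-\Delta_{w_j}$ with $l\neq w_j$ as coordinates there. The $n$ divisors \eqref{eq:sigma} are linearly equivalent, so the $j$th map becomes
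\[
(Z_{j,l})_{l\neq w_j}\longmapsto(Z_{j,l}-z_{j,l})_{l\neq w_j}.
\]
This is an open immersion taking $(z_{j,l})$ to zero. By Hensel's lemma, there are sections $Z_{j,l}$ through the $z_{j,l}$ for which all the $\Delta_l$ are linearly equivalent. Let $\mL$ be their common line bundle, and let $f_l$ be a section with divisor $\Delta_l$.
\end{proof}

The $\sig_{j,l}$ were only specified up to scalars, so we may and do take $\sig_{j,l}=f_{j,l}|_{E_j}$.

\subsection{Lifting the included series}

\begin{prop}\label{prop:lift}
For every $\bw$-admissible tableau $T$ there is a section of $\cG^\circ\to B$ whose closed point is the inclusion of type $\bw$ given by \eqref{eq:xT}.
\end{prop}

\begin{proof}
For $l\geq2$, put $\theta_{j,l}=v_{j,l}-v_{j,l-1}$. Since $a_{j,l}>a_{j,l-1}$, this is a \emph{strictly decreasing} function of $j$. Fix a row $\al$, and let $j_1<\dots<j_{n-k}$ be the entries outside it. With the $y_{j,\al}$ as unknown units, define
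\[
h_\al=\sum_{b=0}^{n-k}\Big(\prod_{c=1}^{b}y_{j_c,\al}\,t^{-\theta_{j_c,\al+c}}\Big)f_{\al+b}.
\]
For any $j\in[g]$, we may rewrite this in the basis adapted to $E_j$:
\[
h_\al=t^{v_{j,\al}}\sum_{b=0}^{n-k}\Big(\prod_{c=1}^{b}y_{j_c,\al}\,t^{\,\theta_{j,\al+c}-\theta_{j_c,\al+c}}\Big)f_{j,\al+b}.
\]
The exponent of $t$ in the $c$th factor is negative, zero or positive according as $j_c<j$, $j_c=j$ or $j_c>j$. So the lowest power of $t$ occurs in the coefficient of $f_{j,i}$, where
\[
i=\al+\#\{c:j_c<j\}=i_{j-1,\al}.
\]
It occurs also in the coefficient of $f_{j,i+1}$ if $j$ is one of the $j_c$, and nowhere else. Dividing $h_\al$ by the coefficient of $f_{j,i}$, we get
\[
h_{j,\al}\in\bigoplus_lR[y^{\pm1}]\,f_{j,l}\qquad\text{with}\qquad h_{j,\al}|_{E_j}=\tau^y_{j,\al}.
\]

Now consider the $kd$ equations
\[
h_{j,\al}(q_j)=0\qquad(j\text{ an entry of }T,\ \al\in[k])
\]
in the $kd$ unknowns $q_j\in X_j^\circ$ and $y_{j,\al}\in\mathbb G_m$, with $\mL_j$ trivialized near $z_{j,\ell(j)}$. Modulo $t$ they are the system \eqref{eq:system}. By Lemma~\ref{lem:system} and Hensel's lemma, its solution lifts to a solution over $R$. For this solution, put
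\[
D=\sum_{j\in T}q_j,\qquad W_j=\bigoplus_\al R\,h_{j,\al}\ \subset\ V_j=\bigoplus_lR\,f_{j,l}.
\]
These are subbundles of $\pi_*\mL_j$, because their generators stay independent on $E_j$. Over $K$, every $V_j$ equals $\langle f_1,\dots,f_n\rangle$ and every $W_j$ equals $\langle h_1,\dots,h_k\rangle$, and the latter space vanishes on $D$. So the closed conditions (G1) and (G2) hold at the generic point of $B$, and hence on $B$.
\end{proof}

\subsection{First-order rigidity}
Let $A=\kappa[\epsilon]/(\epsilon^2)$.

\begin{lem}\label{lem:firstorder}
Let $(\widetilde U_j)$ be subbundles of rank $N$ satisfying \textup{(G1)} on $X_0\times\Spec A$. Assume that their reduction $(U_j)$ is refined, with vanishing orders $0,\dots,N-1$ at $p_0$ and $p_g$. Let $\varphi_1,\dots,\varphi_N$ be a basis of $U_j$ whose orders strictly increase at $p_{j-1}$ and strictly decrease at $p_j$. Then each $\varphi_\al$ has a lift to $\widetilde U_j$ that vanishes, on $E_j\times\Spec A$, to the same orders along both $p_{j-1}$ and $p_j$.
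\end{lem}

\begin{proof}
We first show that a section $\varphi\in U_j$ of order $c$ at one of the two points, $p$, has a lift vanishing to order $c$ along $p$. If $p$ is $p_0$ or $p_g$, this is clear, because restriction to the divisor $Np$ is an isomorphism on $U_j$ and hence on $\widetilde U_j$.

Otherwise $p$ is a node, and by symmetry we may take $p=p_j$. Let $\omega$ be the multidegree that is $m-c$ on $E_j$, $c$ on $E_{j+1}$ and zero elsewhere. Let $H$ be the kernel of the corresponding map in (G1) over $\kappa$. Restriction to $E_j\cup E_{j+1}$ embeds $H$ in the space of pairs in
\[
U_j(-cp)\oplus U_{j+1}(-(m-c)p)
\]
that agree at $p$ as sections of $\mL_\omega$. By refinedness this direct sum has dimension $N+1$, and neither summand vanishes identically at $p$. So the space of such pairs has dimension $N$ and surjects onto $U_j(-cp)$. Since $\dim H\geq N$, this space is $H$.

The matrix $F^0\to F^1$ over $A$ therefore has an invertible minor of size $\rk F^0-N$, while all larger minors vanish by (G1). Row and column operations bring it to diagonal form with entries $1$ and $0$. So every element of $H$ lifts to the kernel over $A$. Lift an element that restricts to $\varphi$. The image of this lift in $\widetilde U_j$ is as required.

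Now let $\varphi'$ and $\varphi''$ be lifts of $\varphi_\al$ with the right order along $p_{j-1}$ and $p_j$, respectively. Write $\varphi'-\varphi''=\epsilon\sum_\be c_\be\varphi_\be$. Then
\[
\varphi'-\epsilon\sum_{\be\geq\al}c_\be\varphi_\be=\varphi''+\epsilon\sum_{\be<\al}c_\be\varphi_\be
\]
has the right order along both.
\end{proof}

\begin{prop}\label{prop:rigid}
The tangent space of $\cG_0^\circ$ at a good inclusion of type $\bw$ is zero.
\end{prop}

\begin{proof}
Let $(\widetilde{\mL},\widetilde D,(\widetilde W_j\subset\widetilde V_j))$ be a deformation over $A$. Apply Lemma~\ref{lem:firstorder} to the basis $\sig_{j,l}$. The lift of $\sig_{j,w_j}$ trivializes $\widetilde{\mL}_j(-a_{j-1,w_j}p_{j-1}-(m-a_{j,w_j})p_j)$ on $E_j\times\Spec A$. So the deformation $\widetilde{\mL}$ is trivial on each $E_j$. As $\Pic^0(X_0)=\prod_j\Pic^0(E_j)$, it is trivial, and we identify it with the constant one. The lift of $\sig_{j,l}$ is now a section of the constant bundle $L_j(-a_{j-1,l}p_{j-1}-(m-a_{j,l})p_j)$, of degree at most $1$ on an elliptic curve. So it is a multiple of $\sig_{j,l}$, and $\widetilde V_j=V_j\otimes A$.

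By Proposition~\ref{prop:classification}, Lemma~\ref{lem:firstorder} also applies to the basis $\tau^y_{j,\al}$ of $W_j$. By its vanishing orders, the lift of $\tau^y_{j,\al}$ involves only those $\sig_{j,l}$ with $i_{j-1,\al}\leq l\leq i_{j,\al}$. After scaling, it has the form \eqref{eq:binomial} with coefficients $\tilde y_{j,\al}\in A^*$. Since $D$ is reduced, $\widetilde D$ is a union of $A$-points $\tilde q_j$ of the $E_j^\circ$. By (G2), $(\tilde q,\tilde y)$ solves \eqref{eq:system} over $A$, and by Lemma~\ref{lem:system} it is the constant solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Corollary~\ref{cor:good}, the inclusion $x$ is good in either case. By Proposition~\ref{prop:rigid}, the maximal ideal of $\mO_{\cG,x}$ is generated by $t$, so $\widehat R\to\widehat{\mO}_{\cG,x}$ is surjective. By Propositions~\ref{prop:classification} and~\ref{prop:lift} there is a section through $x$, so this map has a left inverse. It is therefore an isomorphism.
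\end{proof}

\section{Counting secant planes}\label{sec:count}

Propositions~\ref{prop:classification} and~\ref{prop:lift} give a bijection between good inclusions of type $\bw$ and $\bw$-admissible tableaux. For the periodic word, admissibility means that
\begin{equation}\label{eq:congruence}
j\not\equiv\ell(j)\pmod n\qquad\text{for every entry }j.
\end{equation}
Let $N(k,r,u)$ be the number of tableaux satisfying \eqref{eq:congruence}.

\subsection{The general case}
Let $V=\langle f_1,\dots,f_n\rangle$ be the $g^s_m$ on $X_\eta$ that Proposition~\ref{prop:ambient} attaches to the periodic word. Let $\Sec(V)\subset\Sym^dX_\eta\times\Gr(k,V)$ be the scheme of pairs $(D,W)$ such that $W$ vanishes on $D$.

\begin{thm}\label{thm:count}
The scheme $\Sec(V)$ consists of exactly $N(k,r,u)$ reduced points, all defined over $K$.
\end{thm}

\begin{proof}
The point is to show that no secant divisor runs into a node. Let $(D,W)$ be a point of $\Sec(V)$ over a finite extension $K'$ of $K$, with valuation ring $R'$. We may assume that $D$ is a sum of $K'$-points. The minimal resolution of $X_{R'}$ has a chain of rational curves in place of each node $p_j$, and $D$ specializes to smooth points of its special fiber. The aspects of any linear series on this longer chain satisfy the Eisenbud--Harris condition \cite[\S2]{EH}.

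Apply this first to the series spanned by $f_l$. By Proposition~\ref{prop:ambient}, its aspect on a rational curve over $p_j$ vanishes only at the two nodes, to orders $c$ and $m-c$, say. The Eisenbud--Harris condition says that $c$ increases weakly from $E_j$ to $E_{j+1}$, starting and ending at $a_{j,l}$. So $c=a_{j,l}$. The aspect of $V$ on each such curve thus has a basis with orders $a_{j,l}$ and $m-a_{j,l}$ at the two nodes. Indices and shifts are then defined as in Section~\ref{sec:shifts}, with auxiliary points chosen away from the limit of $D$. Formulas \eqref{eq:tau}--\eqref{eq:budget} hold on the longer chain, and Lemma~\ref{lem:shift} holds on its elliptic components.

Suppose that a rational curve over $p_j$ receives $e\geq1$ points of $D$. For each of its pairs of indices $I\leq J$, counting zeros and using \eqref{eq:periodic} gives
\[
e\leq a_{j,J}-a_{j,I}=J-I+\one_{I\leq w_j<J}.
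\]
So $J-I\geq e$, unless $J-I=e-1$ and $w_j-e+2\leq I\leq w_j$. There are at most $e-1$ such exceptions, so the shift is at least $ke-(e-1)>(k-1)e$. Every other component has shift at least $k-1$ times its number of base points. This contradicts \eqref{eq:budget}.

The closure of $D$ in $X_{R'}$ therefore avoids the nodes. Together with $\mL$, the $V_j\otimes R'$ and the $W\cap(V_j\otimes R')$, it defines an $R'$-point of $\cG^\circ$ whose closed point has periodic type. By Theorem~\ref{thm:main}, this point comes from one of the $N(k,r,u)$ sections of Proposition~\ref{prop:lift}. These give distinct points of $\Sec(V)$, as they have distinct limits. Finally, $\Sec(V)$ is a subscheme of the generic fiber of $\cG$, which is \'etale over $K$ at these points. So it is reduced.
\end{proof}

\subsection{Comparison with Macdonald's formula}
Since $\Sec(V)$ is finite, the kernel of $V\to H^0(\mL|_D)$ never has dimension greater than $k$. So $\Sec(V)$ projects isomorphically onto the determinantal scheme in $\Sym^dX_\eta$ where this map has rank at most $d-r$. In characteristic zero, Macdonald's formula \cite[Proposition VIII.4.2]{ACGH} states that when this scheme is finite, its length is the right-hand side of \eqref{eq:macdonald} below. Taking $R=\mathbb C[[t]]$, we conclude that the number of inclusions of periodic type on $X_0$ is Macdonald's number.

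\begin{cor}\label{cor:macdonald}
With the parameters of \eqref{eq:numerics},
\begin{equation}\label{eq:macdonald}
N(k,r,u)=\frac{(-1)^{\binom r2}}{r!}\Big[\prod_{i=1}^r(1-t_i)^u\cdot\Big(1+\sum_{i=1}^rt_i\Big)^g\cdot\prod_{i<j}(t_i-t_j)^2\Big]_{(t_1\cdots t_r)^{k+r-1}},
\end{equation}
where the subscript indicates the coefficient to be extracted.\qed
\end{cor}

\begin{ex}
Take $k=r=u=2$, so that we are counting quadrisecant lines to a space curve of genus $8$ and degree $9$. Let $j_1<\dots<j_4$ be the entries of a tableau. If the first row is $(j_1,j_2)$, the labels are $1,1,4,4$. Then \eqref{eq:congruence} amounts to $j_1,j_2\in\{2,3,4\}$ and $j_3,j_4\in\{5,6,7\}$, which gives $9$ tableaux. If the first row is $(j_1,j_3)$, the labels are $1,3,2,4$. Then $j_1\in\{2,3\}$, $j_2=4$, $j_3=5$ and $j_4\in\{6,7\}$, which gives $4$ more. The total of $13$ agrees with Cayley's quadrisecant formula.
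\end{ex}

\subsection{The case $r=1$}
Here $k=d$ and $n=2d-1$. A tableau is a single column $j_1<\dots<j_d$, and $\ell(j_\al)=2\al-1$. For any word $\bw$, the good inclusions are thus indexed by the increasing sequences with $w_{j_\al}\neq2\al-1$ for all $\al$. This is \cite[Theorem 5.15]{CHZ} for the periodic word, and it confirms the expectation of \cite[Remark 5.16]{CHZ} for the others.

Let $N_c$ be the number of integer sequences $(\xi_1,\dots,\xi_d)$ with $\al\leq\xi_\al\leq\al+2d-3$ that have exactly $c$ descents $\xi_{\al+1}<\xi_\al$. In the language of \cite{CHZ}, these are the top-to-bottom paths in $\Gamma^{2d-2}(d)$ with $c$ backwards edges. We have $c\leq d-2$, because $\xi_1-\xi_d\leq d-2$. We recover the identity of \cite[Theorem 5.28]{CHZ}.

\begin{cor}
For $d\geq2$ and $u\geq1$,
\[
N(d,1,u)=\sum_{c=0}^{d-2}N_c\binom{d+u-2-c}{d}=\sum_{i=0}^d(-1)^i\binom ui\binom{(2d-1)u}{d-i}.
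\]
\end{cor}

\begin{proof}
An integer $j_\al\not\equiv2\al-1\pmod n$ can be written uniquely as $\al+\xi_\al+n\nu_\al$, with $\xi_\al$ in the stated range. Since $|\xi_{\al+1}-\xi_\al|<n$, the conditions $1\leq j_1<\dots<j_d\leq nu$ become
\[
0\leq\nu_1\leq\dots\leq\nu_d\leq u-2,
\]
with $\nu_\al<\nu_{\al+1}$ at each descent of $\xi$. If there are $c$ descents, there are $\binom{d+u-2-c}{d}$ solutions. This proves the first equality. The last expression is \eqref{eq:macdonald} for $r=1$.
\end{proof}

\end{document}
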